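\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\rays}{\mathcal{V}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Permutation representations for simplicial toric varieties]{Permutation representations and Brauer quotients for simplicial toric varieties}
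\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley asked whether the total cohomology of a complete simplicial toric variety is a permutation representation of any finite group acting properly on its fan. We prove this for the product of a $p$-group and a cyclic group, whenever the rays can be replaced equivariantly by vectors in general position modulo $p$. For such groups this covers every smooth complete fan, projective or not. When the group is also abelian it covers every regular action on a singular fan, and so every barycentric subdivision. The proof rests on the fact that all Brauer quotients of the Stanley--Reisner ring are Cohen--Macaulay. We also answer the question for semifree actions of arbitrary finite groups. The general case remains open.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Overview}
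\label{sscOverview}

The total Betti number of a complete simplicial toric variety is the number of maximal cones in its fan. When a finite group acts on the fan, one would like the cohomology to count the elements of a set on which the group acts. The maximal cones will not do. The involution $z \mapsto 1/z$ of $\P^1$, for instance, exchanges the two maximal cones but acts trivially on cohomology.

To set up the problem, let $G$ be a finite group acting linearly on an $n$-dimensional rational vector space $V$, and preserving a complete rational simplicial fan $\Sigma$ in $V_\R$. Any $G$-stable lattice in $V$ gives a toric variety $X$ on which $G$ acts. We write $\chi_\Sigma$ for the character of the ungraded representation $H^*(X; \Q)$, which does not depend on the lattice. The action is \emph{proper} if any element which preserves a cone fixes it pointwise. The following question is due to Stanley, and was recorded by Stembridge \cite[Question 11.1]{Stembridge}:
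\begin{quote}
\emph{If $G$ acts properly on $\Sigma$, is $H^*(X; \Q)$ a permutation representation of $G$?}
\end{quote}
The answer is known to be yes for cyclic groups \cite{Browder}, and for smooth projective $X$ \cite{GQSX}. The latter includes the fans of Weyl chambers, which were treated in \cite{Stembridge}.

In this paper we give a method for non-cyclic groups which needs neither smoothness nor projectivity. It works at one prime $p$ at a time, and its input is the following. Let $\rays$ be the set of rays of $\Sigma$, and $G_v$ the stabiliser of $v \in \rays$.

\begin{defn}
\label{defFrame}
Let $k$ be a finite field of characteristic $p$. A \emph{frame} for $\Sigma$ over $k$ consists of a $G$-stable lattice $N \subset V$ and vectors
\[
u_v \in N^{G_v} \otimes k \subset N \otimes k \qquad (v \in \rays),
\]
such that $u_{gv} = gu_v$ for all $g$ and $v$, and such that the vectors attached to the rays of any one cone are linearly independent over $k$.
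\end{defn}

The vector $u_v$ need not be related to the direction of the ray $v$, and this freedom is what lets us treat singular fans. Let $\O$ be the ring of integers in the unramified extension of $\Q_p$ with residue field $k$. The central result is integral:

\begin{mthm}
\label{Theorem1}
Suppose that $\Sigma$ has a frame over $k$. Then there is an $\O[G]$-module $E$, free of finite rank over $\O$ and with character $\chi_\Sigma$, such that each Sylow $p$-subgroup of $G$ permutes some basis of $E$.
\end{mthm}

Properness is not assumed here. The module $E$ is a quotient of a completed Stanley--Reisner ring. The key step is Lemma \ref{RegSeq}, which says that the equations defining $E$ give a regular sequence in every Brauer quotient of this ring.

For a $p$-group, Theorem \ref{Theorem1} says at once that $\chi_\Sigma$ is a permutation character. Applying it to fixed subfans allows us to add a cyclic factor:

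\begin{mthm}
\label{Theorem2}
Let $G = P \times C$, where $P$ is a $p$-group and $C$ is cyclic of order prime to $p$. Suppose that $\Sigma$ has a frame in characteristic $p$, and that either the action is proper or $C$ is trivial. Then $H^*(X; \Q)$ is a permutation representation of $G$.
\end{mthm}

Frames exist in two broad situations. Call the action \emph{regular} if no cone contains two distinct rays from the same orbit. Regular actions are proper. Any action on a balanced fan which preserves the colours of the rays is regular, and in particular so is the action on the barycentric subdivision of an arbitrary $G$-stable complete fan.

\begin{mcor}
\label{Corollary3}
The representation $H^*(X; \Q)$ is a permutation representation in each of the following cases.
\begin{enumerate}[(a)]
\item $X$ is smooth, or more generally the multiplicities of all maximal cones are prime to $p$; and either $G$ is a $p$-group, or $G$ is the product of a $p$-group and a cyclic group and acts properly.
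\item $G$ is abelian with at most one non-cyclic Sylow subgroup, and acts regularly.
\end{enumerate}
\end{mcor}

\begin{proof}
In each case $G$ can be written as $P \times C$ as in Theorem \ref{Theorem2}. Proposition \ref{FramesExist} supplies a frame in the corresponding characteristic.
\end{proof}

Neither part assumes projectivity, and (b) places no restriction on the singularities. Part (b) extends to some non-abelian groups, as Proposition \ref{FramesExist} shows.

A separate and much more elementary argument deals with groups of any order when the isotropy is as simple as possible:

\begin{mthm}
\label{Theorem4}
Suppose that $G$ acts properly on $\Sigma$, and freely on the non-zero vectors of $V/V^G$. Then $H^*(X; \Q)$ is a permutation representation of $G$.
\end{mthm}

\begin{rmk}
These results fall short of a complete answer to Stanley's question. We do not treat general actions of groups with two non-cyclic Sylow subgroups, or actions of $p$-groups for which there is no frame. We return to this in Section \ref{sscRemains}.
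\end{rmk}

The construction is already visible for the involution with which we began.

\begin{ex}
\label{Example}
Let $G = \Z/2$ act on the fan of $\P^1$, and take $p = 2$. The completed Stanley--Reisner ring is $R = \Z_2[[x, y]]/(xy)$, and $G$ exchanges $x$ and $y$. The character lattice $M \cong \Z$ acts on $R$ through the unit $z = (1+x)/(1+y)$, and our module is
\[
E = R/(z-1) \cong \Z_2[x]/(x^2).
\]
This is the homology of the circle $M_\R/M$ with coefficients in the local system $R$. The group $G$ reflects the circle with two fixed points, and it fixes exactly one monomial in $R$, namely $1$. The two pairs consisting of a fixed point and a fixed monomial account for the two fixed basis vectors of $E$.
\end{ex}

\subsection{Structure of the paper}

The remainder of this section explains the idea behind Theorem \ref{Theorem1} and describes earlier work. In Section \ref{secLattice} we recall the character formula for $H^*(X; \Q)$ and construct $E$. Section \ref{secProof} proves Theorem \ref{Theorem1}: it begins with a splitting criterion, continues with the commutative algebra, and then applies both to a cochain complex on a torus. Section \ref{secFurther} constructs frames, proves Theorems \ref{Theorem2} and \ref{Theorem4}, and discusses the open cases.

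\subsection{Motivation from $K$-theory}

The usual presentation of $H^*(X; \Q)$ divides the Stanley--Reisner ring by linear forms. The ring itself has a basis of monomials permuted by $G$. However, the Koszul complex on the linear forms involves the exterior powers of $V^*$, which usually have no such basis. This difficulty cannot be removed while keeping the grading, because the individual cohomology groups need not be permutation representations \cite{Stembridge}.

When $X$ is smooth, its Grothendieck ring has a similar presentation in which the linear relations become multiplicative \cite{VV}. Multiplicative relations express the quotient as the coinvariants of a lattice $M$. Coinvariants can be resolved using a triangulation of the torus $M_\R/M$ in place of exterior powers, and $G$ permutes the simplices.

For singular $X$, the multiplicative relations coming from the rays give a ring whose rank counts cones with their multiplicities, which is too large. We correct this by allowing several units for each ray. Their product can have any prescribed linear term with coefficients in $k$, so we may use a frame in place of the rays. The resulting ring $E$ is not meant to be the $K$-theory of anything, and all we need from it is its character.

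\subsection{Relation to other works}

The use of group characters on Stanley--Reisner rings to bound face numbers goes back to Stanley's work on centrally symmetric polytopes \cite{Stanley}, which was extended by Adin \cite{Adin}. Stembridge \cite{Stembridge} computed the graded character for proper actions, and showed case by case that Weyl chamber fans give permutation representations. Gui \cite{Gui} gave the character formula without properness. The result for cyclic groups is due to Browder \cite{Browder}; see the introduction to \cite{GQSX}.

The closest previous result is that of Gui--Qin--Shen--Xiong \cite{GQSX}, who answer the question for all finite groups when $X$ is smooth and projective, even without properness. They deform the cohomology ring to a Jacobian ring and perturb the potential to an invariant Morse function. Projectivity provides the deformation, and smoothness identifies its central fibre with $H^*(X)$. Their theorem allows more groups than ours, whilst ours allows singular and non-projective fans.

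Much earlier, Merkurjev--Panin \cite{MP} proved that the Grothendieck group of a smooth projective toric variety is a direct summand of a permutation module. In that setting their theorem implies Theorem \ref{Theorem1}.

Several of our tools are borrowed. The study of permutation modules through Brauer quotients is due to Brou\'e \cite{Broue}, and Lemma \ref{Splitting} is an infinite-rank version of a splitting criterion of Bouc \cite{Bouc}. Resolutions indexed by the cells of a real torus appear in the work of Bayer--Popescu--Sturmfels \cite{BPS} and Hanlon--Hicks--Lazarev \cite{HHL}. Choosing linear parameters generically, independently of any geometric realisation, is standard in the theory of face rings.

\section{The module $E$}
\label{secLattice}

\subsection{Toric geometry background}

Let $K$ be the simplicial complex on $\rays$ whose faces are the sets of rays spanning cones of $\Sigma$. For a commutative ring $A$, the Stanley--Reisner ring is
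\[
A[K] = A[x_v : v \in \rays] \big/ (x_{v_1} \cdots x_{v_j} : \{v_1, \dots, v_j\} \notin K).
\]
By a \emph{monomial} we always mean one whose support is a face. The monomials form an $A$-basis which is permuted by $G$.

Since $\Sigma$ is complete, $K$ triangulates $S^{n-1}$. We shall use the theorem of Reisner and Munkres \cite{Reisner, Munkres} that the Stanley--Reisner ring of a triangulated $(d-1)$-sphere, over any field, is Cohen--Macaulay of dimension $d$. For $d = 0$ the ring is the field itself.

Fix a $G$-stable lattice $N$, with dual $M$, and let $b_v \in N$ be the primitive generator of the ray $v$. By Danilov \cite{Danilov} there is an isomorphism
\begin{equation}
\label{eqDanilov}
H^*(X; \Q) \cong \Q[K] \Big/ \Big( \sum_v \ip{m}{b_v} x_v : m \in M \Big).
\end{equation}
It matches $x_v$ with the class of the corresponding toric divisor, so it is $G$-equivariant. The character of such a quotient is insensitive to the choice of linear forms:

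\begin{lem}
\label{LinearParameters}
Let $A$ be $\Q$ or $\O$, with residue field $\kappa$. Let $a_v \in N \otimes A$ be an equivariant family of vectors, whose images in $N \otimes \kappa$ are independent on each cone, and put $\theta_m = \sum_v \ip{m}{a_v} x_v$. Then the Koszul complex $A[K] \otimes \Lambda^\bullet M$ defined by $\theta$ is exact in positive homological degrees. The quotient $A[K]/(\theta_m : m \in M)$ is free of finite rank over $A$, and its character is $\chi_\Sigma$.
\end{lem}

\begin{proof}
The scheme $\Spec \kappa[K]$ is a union of coordinate subspaces indexed by the cones, and on each of them the $\theta_m$ vanish simultaneously only at the origin. A basis of $M$ therefore gives a homogeneous system of parameters in $\kappa[K]$. This is a regular sequence, since $\kappa[K]$ is Cohen--Macaulay.

Each graded piece of the Koszul complex is a bounded complex of finite free $A$-modules, whose reduction to $\kappa$ is exact in positive degrees. It is thus itself exact in positive degrees, with free zeroth homology. This homology vanishes in all but finitely many graded pieces, because the same is true over $\kappa$.

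Taking traces in the Koszul complex, the graded character of the quotient at $g$ is the polynomial
\begin{equation}
\label{eqCharacter}
\det(1 - tg \mid M) \sum_{d \geq 0} \#\{\text{monomials of degree $d$ fixed by $g$}\} \, t^d.
\end{equation}
This does not involve the $a_v$. By \eqref{eqDanilov}, its value at $t = 1$ is $\chi_\Sigma(g)$.
\end{proof}

Suppose now that the action is proper, and let $H$ be a subgroup of $G$. A point of $V_\R^H$ lies in the relative interior of a unique cone, which is $H$-stable and hence fixed pointwise. The cones contained in $V_\R^H$ therefore form a complete simplicial fan $\Sigma^H$ in that subspace. Write $f(\Sigma^H)$ for its number of maximal cones, and abbreviate $\Sigma^{\langle g \rangle}$ to $\Sigma^g$.

\begin{cor}[{Stembridge \cite[Theorem 1.4]{Stembridge}}]
\label{ProperCharacter}
If the action is proper then
\[
\chi_\Sigma(g) = f(\Sigma^g) \det(1 - g \mid V/V^g).
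\]
\end{cor}

\begin{proof}
The monomials fixed by $g$ are those supported on $\Sigma^g$. Their generating function is asymptotic to $f(\Sigma^g)(1-t)^{-\dim V^g}$ as $t \to 1$. Substitute this into \eqref{eqCharacter}.
\end{proof}

\subsection{The ring $R$}
\label{sscRing}

From now until the end of Section \ref{secProof}, fix a frame $(N, (u_v))$ over $k$. Choose elements $c_1, \dots, c_r$ of $\O$ lifting an $\F_p$-basis of $k$. For one ray $v$ in each orbit, choose $u_{v,1}, \dots, u_{v,r}$ in $N^{G_v}$ such that
\[
a_v = \sum_{\alpha=1}^r c_\alpha u_{v,\alpha}
\]
reduces to $u_v$. Since these vectors are fixed by $G_v$, we can extend the choice to all rays by setting $u_{gv,\alpha} = gu_{v,\alpha}$. The family $(a_v)$ then satisfies the hypotheses of Lemma \ref{LinearParameters}, and we let $\theta_m$ be the corresponding linear forms.

Let $R$ be the completion of $\O[K]$ at the ideal generated by the $x_v$, and let $\n$ denote the ideal they generate in $R$. It is a complete Noetherian local ring, whose elements are arbitrary formal $\O$-linear combinations of monomials.

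Let $\Pi$ be the permutation lattice with basis $\rays \times \{1, \dots, r\}$. There are $G$-equivariant group homomorphisms
\begin{align*}
\iota : M &\to \Pi, & m &\mapsto (\ip{m}{u_{v,\alpha}})_{v,\alpha}, \\
\Pi &\to R^\times, & e &\mapsto z^e = \prod_{v, \alpha} (1 + c_\alpha x_v)^{e_{v,\alpha}}.
\end{align*}
We write $z^m$ for $z^{\iota(m)}$.

\begin{defn}
The $\O[G]$-module $E$ is $R/J$, where $J = (z^m - 1 : m \in M)$.
\end{defn}

\subsection{Leading-order terms}

By construction we have
\[
z^m - 1 = \theta_m \mod \n^2,
\]
and this is enough to determine the character of $E$.

\begin{lem}
\label{ECharacter}
The module $E$ is free of finite rank over $\O$, the ideal $\n$ acts nilpotently on it, and its character is $\chi_\Sigma$.
\end{lem}

\begin{proof}
Let $m_1, \dots, m_n$ be a basis of $M$, so that the elements $z^{m_i} - 1$ generate $J$. We claim that the leading form of any non-zero element
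\[
s = \sum_i s_i (z^{m_i} - 1)
\]
of $J$ lies in the ideal generated by the $\theta_{m_i}$.

Let $d$ be the least $\n$-adic order of the $s_i$. If $s$ has order $d+1$ then the claim is clear. Otherwise the degree $d$ parts of the $s_i$ form a syzygy among the $\theta_{m_i}$, and by Lemma \ref{LinearParameters} this is a combination of Koszul syzygies. Subtracting the same combination of Koszul syzygies among the $z^{m_i} - 1$ increases $d$ without changing $s$. After finitely many steps we are in the first case.

The associated graded module of $E$, for the $G$-stable $\n$-adic filtration, is therefore $\O[K]/(\theta_m : m \in M)$. This vanishes in large degrees, so the filtration is finite by Nakayama's lemma. The remaining assertions follow from Lemma \ref{LinearParameters}.
\end{proof}

\section{The proof of Theorem \ref{Theorem1}}
\label{secProof}

Throughout this section $P$ is a Sylow $p$-subgroup of $G$. By Lemma \ref{ECharacter}, it remains to show that $P$ permutes a basis of $E$.

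\subsection{Brauer quotients}

For an $\O[P]$-module $L$ and a subgroup $Q \leq P$, the \emph{Brauer quotient} is the $k$-vector space
\[
L(Q) = L^Q \Big/ \Big( pL^Q + \sum_{Q' < Q} \tr_{Q'}^Q L^{Q'} \Big).
\]
Here $Q'$ runs over proper subgroups and $\tr_{Q'}^Q$ is the relative trace. This is an additive functor of $L$.

For a $P$-set $S$, let $\O\langle S \rangle$ be the $p$-adic completion of the permutation module $\O[S]$. It consists of the functions $S \to \O$ which tend to zero. Restricting invariant functions to $S^Q$ and reducing modulo $p$ gives an identification
\begin{equation}
\label{eqBrauerPerm}
\O\langle S \rangle(Q) = k[S^Q].
\end{equation}
We call an $\O[P]$-module a \emph{permutation summand} if it is a direct summand of some $\O\langle S \rangle$. Such a module is $p$-adically complete and separated, as are its submodules of invariants under subgroups.

\begin{lem}
\label{FiniteSummand}
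A permutation summand of finite rank has a basis permuted by $P$.
\end{lem}

\begin{proof}
Let $i : L \to \O\langle S \rangle$ and $\pi : \O\langle S \rangle \to L$ be equivariant maps with $\pi i = \mathrm{id}$. Since $L$ is finitely generated, there is a finite $P$-stable subset $S_0 \subset S$ outside which all functions in $i(L)$ vanish modulo $p$. Let $e$ be the projection onto $\O[S_0]$. Then $\pi e i$ is the identity modulo $p$, so it is an automorphism, and hence $L$ is a summand of $\O[S_0]$.

Each transitive permutation module $\O[P/Q]$ is indecomposable. Indeed, its reduction has a one-dimensional space of invariants, whereas every non-zero $k[P]$-module has non-zero invariants. The Krull--Schmidt theorem over $\O$ now gives the result.
\end{proof}

\begin{lem}
\label{Splitting}
Let $D^0 \to D^1 \to \dots \to D^l$ be a complex of permutation summands. Suppose that $H^i(D(Q)) = 0$ for all $i > 0$ and all $Q \leq P$. Then $H^0(D)$ is a permutation summand.
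\end{lem}

\begin{proof}
We use induction on $l$, the case $l = 0$ being trivial. Suppose $l > 0$, and let $\delta : D^{l-1} \to D^l$ be the last differential.

First we show, by induction on $|Q|$, that $\delta$ is surjective on $Q$-invariants for every $Q$. Since $\delta(Q)$ is surjective, we have
\[
(D^l)^Q = \delta\big((D^{l-1})^Q\big) + p(D^l)^Q + \sum_{Q' < Q} \tr_{Q'}^Q (D^l)^{Q'}.
\]
By the inductive hypothesis the last summand is contained in the first. So $\delta$ is surjective on $Q$-invariants modulo $p$, and completeness gives surjectivity.

Next write $D^l$ as a summand of $\O\langle S \rangle$, with projection $\pi$. For one element $s$ in each orbit of $S$, choose a preimage of $\pi(s)$ under $\delta$ which is fixed by the stabiliser of $s$. These choices extend to an equivariant map $\O[S] \to D^{l-1}$, and then by completeness to $\O\langle S \rangle$. The extension lifts $\pi$, so its restriction to $D^l$ is a section of $\delta$.

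Hence $D$ is the direct sum of a contractible complex and the shorter complex
\[
D^0 \to \dots \to D^{l-2} \to \ker \delta.
\]
This again satisfies the hypotheses, and it has the same $H^0$.
\end{proof}

\subsection{The main lemmas}

Fix a subgroup $Q \leq P$, and let $d$ be the dimension of $V^Q$, which is also the rank of $M^Q$.

Let $K_Q$ be the following simplicial complex. Its vertices are the $Q$-orbits $o \subset \rays$ which are faces of $K$, and a set of vertices forms a face if their union is a face of $K$. The monomials fixed by $Q$ are exactly the monomials in the elements
\[
y_o = \prod_{v \in o} x_v
\]
which are supported on faces of $K_Q$. Let $R_Q$ be the completed Stanley--Reisner ring of $K_Q$ over $k$, in the variables $y_o$. Define
\[
\beta : R^Q \to R_Q
\]
by discarding the monomials which are not fixed and reducing the remaining coefficients modulo $p$.

\begin{lem}
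\label{FixedCM}
The local ring $R_Q$ is Cohen--Macaulay of dimension $d$.
\end{lem}

\begin{proof}
Every point of $V_\R^Q$ lies in the relative interior of a unique cone of $\Sigma$, and this cone is $Q$-stable. If $\sigma$ is a $Q$-stable cone, then $\sigma \cap V_\R^Q$ is the simplicial cone generated by the vectors $\sum_{v \in o} b_v$, as $o$ ranges over the orbits of rays of $\sigma$. These intersections therefore form a complete simplicial fan in $V_\R^Q$, whose underlying complex is $K_Q$. Thus $K_Q$ triangulates $S^{d-1}$, and the Reisner--Munkres theorem applies. Completion preserves both depth and dimension.
\end{proof}

\begin{lem}
\label{RegSeq}
The map $\beta$ is a ring homomorphism. For any basis $m_1, \dots, m_d$ of $M^Q$, the elements $\beta(z^{m_i}) - 1$ form a regular sequence in $R_Q$.
\end{lem}

\begin{proof}
Let $R'$ be a second copy of $R_Q$, with variables $w_o$. The homomorphism
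\[
j : R_Q \to R', \qquad y_o \mapsto w_o^{|o|},
\]
is injective and finite. Define a surjective homomorphism $\rho : R \to R'$ by reducing coefficients modulo $p$ and sending $x_v$ to $w_o$ if the orbit $o$ of $v$ is a face, and to $0$ otherwise. This is well defined, because a union of orbits which contains a non-face of $K$ is itself a non-face.

We have $\rho(gs) = \rho(s)$ for all $g \in Q$ and $s \in R$. If a monomial is not fixed then the size of its orbit is divisible by $p$, so $\rho$ kills its orbit sum. It follows that $\rho = j\beta$ on $R^Q$. Since $j$ is injective, $\beta$ is a ring homomorphism.

Let $I \subset R_Q$ be the ideal generated by the $\beta(z^{m_i}) - 1$. It is contained in the maximal ideal, and contains $\beta(z^m) - 1$ for every $m \in M^Q$. For an arbitrary $m \in M$, the element $m' = \sum_{g \in Q} gm$ lies in $M^Q$. Since $R'$ has characteristic $p$, we obtain
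\[
\big(\rho(z^m) - 1\big)^{|Q|} = \rho(z^m)^{|Q|} - 1 = \rho(z^{m'}) - 1 \in j(I)R'.
\]
The ring $R'/\rho(J)$ is a quotient of $E/pE$, so it has finite length by Lemma \ref{ECharacter}. Hence the only prime of $R'$ containing $j(I)$ is the maximal ideal. By lying over, the only prime of $R_Q$ containing $I$ is the maximal ideal.

Our $d$ elements are thus a system of parameters for $R_Q$, and by Lemma \ref{FixedCM} they form a regular sequence.
\end{proof}

We shall apply this in dual form. Let $R^\vee$ be the module of $\O$-linear maps $R \to \O$ which are continuous for the maximal-adic topologies. Evaluation on monomials identifies it with $\O\langle S \rangle$, where $S$ is the set of monomials. The ring $R$ acts on $R^\vee$ by $(s\xi)(s') = \xi(ss')$. We let $m \in M$ act on $R$ by multiplication by $z^m$, and on $R^\vee$ contragrediently, that is, through $z^{-m}$. The action of $M^Q$ commutes with that of $Q$, so it descends to $R^\vee(Q)$.

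\begin{lem}
\label{Vanishing}
We have $H^i(M^Q; R^\vee(Q)) = 0$ for all $i > 0$.
\end{lem}

\begin{proof}
By \eqref{eqBrauerPerm}, $R^\vee(Q)$ is the space of finitely supported $k$-valued functions on the fixed monomials. In other words it is the continuous dual of $R_Q$, which is the injective hull of $k$ as an $R_Q$-module.

Take $s = \sum_\nu s_\nu \nu$ in $R^Q$, an invariant functional $\xi$, and a fixed monomial $\mu$. In the sum
\[
(s\xi)(\mu) = \sum_\nu s_\nu \, \xi(\mu\nu),
\]
terms indexed by the same $Q$-orbit are equal, so modulo $p$ only the fixed $\nu$ contribute. Therefore $s$ acts on $R^\vee(Q)$ through $\beta(s)$.

It follows that the group cohomology of $M^Q \cong \Z^d$ is computed by applying the functor $\Hom_{R_Q}(-, R^\vee(Q))$ to the Koszul complex on the elements $\beta(z^{-m_i}) - 1$. This functor is exact, and the Koszul complex is exact in positive degrees by Lemma \ref{RegSeq}.
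\end{proof}

\subsection{The proof of Theorem \ref{Theorem1}}

Let $\Gamma = M \rtimes P$. This group acts on $R$ by
\[
(m, g) \cdot s = z^m g(s),
\]
and contragrediently on $R^\vee$. By a \emph{lift} of a subgroup $Q \leq P$ we mean a subgroup of $\Gamma$ which maps isomorphically onto $Q$. Every finite subgroup of $\Gamma$ is a lift of its image, since $M$ is torsion-free. The next lemma is the reason for factoring the units $z^m$ through a permutation lattice.

\begin{lem}
\label{Untwist}
Let $F$ be a lift of $Q$. There is an $M$-equivariant automorphism of $R^\vee$ which carries the action of $F$ to the standard action of $Q$.
\end{lem}

\begin{proof}
Write $F = \{(m_g, g) : g \in Q\}$. The map $g \mapsto \iota(m_g)$ is a cocycle with values in $\Pi$. Since $\Pi$ is a permutation lattice, Shapiro's lemma gives $H^1(Q; \Pi) = 0$. So there is an $e \in \Pi$ with $\iota(m_g) = e - ge$ for all $g$. For $s \in R$ we then have
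\[
(m_g, g) \cdot (z^e s) = z^{e - ge} z^{ge} g(s) = z^e g(s).
\]
The transpose of multiplication by $z^e$ is the required automorphism.
\end{proof}

The group $\Gamma$ also acts on $M_\R$, by isometries of a $P$-invariant inner product. Triangulate $M_\R$ by the barycentric subdivision of the Voronoi tessellation of the lattice $M$. This triangulation is $\Gamma$-invariant, with finitely many orbits of simplices. The vertices of each simplex are ordered by the dimensions of the corresponding Voronoi faces, and $\Gamma$ preserves these orderings. The stabiliser $\Gamma_\tau$ of a simplex $\tau$ is therefore a finite group which fixes $\tau$ pointwise.

For a finite subgroup $F \leq \Gamma$, the fixed set $A_F \subset M_\R$ is a subcomplex. If $F$ is a lift of $Q$, then $A_F$ is a translate of the subspace $M^Q \otimes \R$.

\begin{defn}
Let $D$ be the complex
\[
D^i = \Hom_M(C_i(M_\R), R^\vee), \qquad 0 \leq i \leq n,
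\]
where $C_\bullet$ denotes simplicial chains. The group $P = \Gamma/M$ acts on $D$ by $(g\phi)(\tau) = \gamma\,\phi(\gamma^{-1}\tau)$, where $\gamma \in \Gamma$ is any element mapping to $g$.
\end{defn}

\begin{lem}
\label{ComplexTerms}
Each $D^i$ is a permutation summand, and $H^0(D) \cong \Hom_\O(E, \O)$.
\end{lem}

\begin{proof}
The module $D^i$ is a finite direct sum, over representatives $\tau$ of the $\Gamma$-orbits of $i$-simplices, of the modules induced from $\Gamma_\tau$ acting on $R^\vee$. Here $\Gamma_\tau$ is identified with its image in $P$. By Lemma \ref{Untwist}, each of these is a completed permutation module.

Since $M_\R$ is connected, $H^0(D)$ is the module of $M$-invariants in $R^\vee$. These are the continuous functionals which vanish on $J$. Every $\O$-linear functional on $E$ is continuous, because $\n$ acts nilpotently on $E$.
\end{proof}

\begin{lem}
\label{ComplexBrauer}
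For each $Q \leq P$ there is an isomorphism of complexes
\[
D(Q) \cong \bigoplus_F \Hom_{M^Q}\big(C_\bullet(A_F), R^\vee(F)\big),
\]
where $F$ runs over representatives of the $M$-conjugacy classes of lifts of $Q$.
\end{lem}

\begin{proof}
If $\phi \in D^i$ is $Q$-invariant and $\tau$ is a simplex of $A_F$, then $\phi(\tau)$ is $F$-invariant. We send $\phi$ to the cochains which assign to such a $\tau$ the class of $\phi(\tau)$ in $R^\vee(F)$. This commutes with the differentials, because each $A_F$ is a subcomplex.

To see that it induces an isomorphism on $D^i(Q)$, decompose $D^i$ into summands indexed by the $M$-orbits of simplices. The group $Q$ permutes these summands, and those which it does not preserve contribute nothing to the Brauer quotient. The orbit $M\tau$ is preserved by $Q$ if and only if $\Gamma_\tau$ contains a lift $F$ of $Q$. This lift is unique, since $\Gamma_\tau$ injects into $P$, and evaluation at $\tau$ identifies the contribution of $M\tau$ with $R^\vee(F)$.

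The orbits which contribute are thus in bijection with the $M$-orbits of pairs $(F, \tau)$ with $\tau \subset A_F$. Finally, conjugation by $m \in M$ sends $(m_g, g)$ to $(m_g + m - gm, g)$, so the stabiliser of $F$ in $M$ is $M^Q$. This gives the stated decomposition.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{Theorem1}]
Let $F$ be a lift of a subgroup $Q \leq P$. The space $A_F$ is contractible and $M^Q$ acts freely on its simplices, so $C_\bullet(A_F)$ is a free resolution of $\Z$ over $\Z[M^Q]$. By Lemma \ref{Untwist}, the $M^Q$-modules $R^\vee(F)$ and $R^\vee(Q)$ are isomorphic. Lemma \ref{ComplexBrauer} therefore shows that $H^i(D(Q))$ is a direct sum of copies of $H^i(M^Q; R^\vee(Q))$. This vanishes for $i > 0$ by Lemma \ref{Vanishing}.

By Lemmas \ref{Splitting} and \ref{ComplexTerms}, the module $\Hom_\O(E, \O)$ is a permutation summand. It has finite rank, so by Lemma \ref{FiniteSummand} it has a basis permuted by $P$. The dual basis of $E$ is then also permuted by $P$. Together with Lemma \ref{ECharacter} this proves the theorem.
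\end{proof}

\section{Further discussion}
\label{secFurther}

\subsection{Existence of frames}

Recall that the multiplicity of a maximal cone is the index in $N$ of the sublattice generated by the primitive generators of its rays.

\begin{prop}
\label{FramesExist}
The fan $\Sigma$ has a frame in characteristic $p$ in each of the following cases.
\begin{enumerate}[(a)]
\item For some $G$-stable lattice, all maximal cones have multiplicity prime to $p$.
\item The action is regular, and there is a normal subgroup $A$ of $G$ which contains every $G_v$ as a normal subgroup. The second condition is automatic if $G$ is abelian.
\end{enumerate}
\end{prop}

\begin{proof}
In case (a), take $u_v$ to be the reduction of $b_v$ modulo $p$.

In case (b), let $V = \bigoplus_i V_i$ be the decomposition into isotypic components for $A$ over $\Q$. These are permuted by $G$. If $N_0$ is any $G$-stable lattice, then so is
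\[
N = \bigoplus_i (N_0 \cap V_i).
\]
Choose a basis $e_1, \dots, e_n$ of $N$ adapted to this decomposition. Since $G_v$ is normal in $A$, the space $V^{G_v}$ is the sum of the simple $A$-submodules on which $G_v$ acts trivially, so it is a sum of some of the $V_i$. Each lattice $N^{G_v}$ is therefore spanned by a subset of the basis.

The equivariant families $(u_v)$ with $u_v \in N^{G_v} \otimes \overline{\F}_p$ form a vector space $U$ over $\overline{\F}_p$. Let $v_1, \dots, v_n$ be the rays of a maximal cone. Their generators are linearly independent, so some term in the expansion of their determinant is non-zero. Hence there is a permutation $\pi$ with $e_{\pi(j)} \in N^{G_{v_j}}$ for all $j$. By regularity the $v_j$ lie in different orbits, so there is a family in $U$ with $u_{v_j} = e_{\pi(j)}$ for all $j$.

This shows that $\det(u_{v_1}, \dots, u_{v_n})$ is a non-zero polynomial on $U$. There are finitely many maximal cones and $\overline{\F}_p$ is infinite, so some family makes all of these determinants non-zero. This family is defined over a finite field.
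\end{proof}

\subsection{Cyclic factors}
\label{sscCyclic}

In this subsection and the next we use the following standard fact. Suppose that $g$ is an automorphism of finite order of a lattice $L$, with no non-zero fixed vectors. Then the number of fixed points of $g$ on the torus $L_\R/L$ is $\det(1 - g \mid L)$. Indeed this number is the index of $(1-g)L$ in $L$, and the determinant is positive because the eigenvalues of $g$ other than $-1$ occur in conjugate pairs. We write $\pi_Y$ for the permutation character of a finite $G$-set $Y$.

\begin{proof}[Proof of Theorem \ref{Theorem2}]
If $C$ is trivial then this is Theorem \ref{Theorem1}, so assume that the action is proper. Enlarge $k$ so that $\O$ contains all $|C|$th roots of unity. Since $\chi_\Sigma$ is the character of a rational representation, it takes the same value on all generators of a cyclic subgroup $Z \leq G$. We denote this value by $\chi_\Sigma(Z)$.

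Let $B$ be a subgroup of $C$, so that $B$ is central in $G$. Write $V = V^B \oplus W_B$, where $W_B$ is the sum of the non-trivial isotypic components for $B$. The group $G$ acts properly on the fan $\Sigma^B$. If $v$ is a ray of this fan then $N^{G_v} \subset N^B$, so our frame restricts to a frame for $\Sigma^B$, with lattice $N^B$.

Let $Y_B$ be the set of $B$-fixed points on the torus $(W_B)_\R/(N \cap W_B)$. This is a finite $G$-set, because $W_B^B = 0$. Put
\[
\chi_B = \chi_{\Sigma^B} \cdot \pi_{Y_B}.
\]
Applying Theorem \ref{Theorem1} to $\Sigma^B$ and tensoring with $\O[Y_B]$, we see that $\chi_B$ is the character of an $\O[G]$-module $E_B$ which has a finite basis permuted by $P$.

We claim that for $h \in P$ and $c \in C$,
\begin{equation}
\label{eqChiB}
\chi_B(hc) = \chi_\Sigma\big(\langle h \rangle \times \langle B, c \rangle\big).
\end{equation}
The group on the right is cyclic; let $\gamma$ be a generator. The elements $\gamma$ and $hc$ generate the same group of automorphisms of $V^B$, so Corollary \ref{ProperCharacter} gives
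\[
\chi_{\Sigma^B}(hc) = \chi_{\Sigma^B}(\gamma) = f(\Sigma^\gamma) \det(1 - \gamma \mid V^B/V^\gamma).
\]
The points of $Y_B$ fixed by $hc$ are exactly the points of the torus fixed by $\gamma$, and there are $\det(1 - \gamma \mid W_B)$ of these. The product of the two expressions is $\chi_\Sigma(\gamma)$, which proves \eqref{eqChiB}.

Now choose a homomorphism $\psi_B : C \to \O^\times$ with kernel $B$. Since $|C|$ is invertible in $\O$, the $\psi_B$-isotypic part of $E_B$ is a direct summand of $E_B$ as an $\O[P]$-module. By Lemma \ref{FiniteSummand}, its character
\[
\omega_B(h) = \frac{1}{|C|} \sum_{c \in C} \psi_B(c)^{-1} \chi_B(hc)
\]
is a permutation character of $P$.

For a subgroup $B'$ with $B \leq B' \leq C$, the sum of $\psi_B(c)^{-1}$ over those $c$ with $\langle B, c \rangle = B'$ is $|B|$ times the sum of the primitive $[B':B]$th roots of unity. This is $|B| \, \mu([B':B])$, where $\mu$ is the M\"obius function. Using \eqref{eqChiB} we obtain
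\[
[C:B] \, \omega_B(h) = \sum_{B' \geq B} \mu([B':B]) \, \chi_\Sigma(\langle h \rangle \times B').
\]
M\"obius inversion in the lattice of subgroups of $C$ then yields
\[
\chi_\Sigma(hc) = \chi_\Sigma(\langle h \rangle \times \langle c \rangle) = \sum_{B \ni c} [C:B] \, \omega_B(h) = \sum_{B \leq C} \omega_B(h) \, \pi_{C/B}(c).
\]
If $S_B$ is a $P$-set with character $\omega_B$, then the right-hand side is the character of the $G$-set $\coprod_B S_B \times C/B$.
\end{proof}

\subsection{Semifree actions}

When all non-trivial elements have the same fixed subspace, only the number of free orbits is in doubt, and it can be read off from a multiplicity.

\begin{proof}[Proof of Theorem \ref{Theorem4}]
Put $W = V/V^G$, with character $\chi_W$. If $W = 0$ then $G$ acts trivially, so assume otherwise. Choose a $G$-stable lattice $L \subset W$, and let $Y$ be the finite set of points of $W_\R/L$ with non-trivial stabiliser. For $g \neq 1$ we have $V^g = V^G$, so Corollary \ref{ProperCharacter} gives
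\[
\chi_\Sigma(g) = f(\Sigma^G) \det(1 - g \mid W) = f(\Sigma^G) \, \pi_Y(g).
\]
Hence there is a rational number $a$ such that
\[
\chi_\Sigma = f(\Sigma^G) \, \pi_Y + a \, \pi_G,
\]
where $\pi_G$ is the regular character. Pairing with the trivial character shows that $a$ is an integer.

No non-trivial subgroup fixes a non-zero vector in $W$, so Frobenius reciprocity gives $\ip{\pi_Y}{\chi_W} = 0$. Therefore
\[
a \dim W = \ip{\chi_\Sigma}{\chi_W} \geq 0,
\]
and $\chi_\Sigma$ is a permutation character.
\end{proof}

\subsection{The remaining cases}
\label{sscRemains}

Two things stand between these results and a full answer to Stanley's question.

The first is the existence of frames. The proof of Proposition \ref{FramesExist}(b) uses regularity in order to choose the vectors on a cone independently of one another. It uses normality in order to make the sublattices $N^{G_v}$ coordinate sublattices. Without these hypotheses, vectors which are independent over $\Q$ may be forced to become dependent modulo $p$. We do not claim that every proper action of a $p$-group has a frame.

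The second is the passage between primes. Even when frames exist in every characteristic, as they do for smooth fans and for regular actions of abelian groups, Theorem \ref{Theorem1} gives a different module for each prime. The argument of Section \ref{sscCyclic} handles the primes other than $p$ by means of a faithful character of $C/B$, and no such character exists once $C/B$ is abelian but not cyclic. In particular, our methods leave open the case of a regular action of $(\Z/6)^r$ for general $r$.

\end{document}
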